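# Metric Temporal Logic with Punctuality in Both Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partially punctual MTL and its extension, partially adjacent 1-TPTL, are decidable over finite timed words. Both allow exact timing constraints in one direction only, fixed for the whole word. We prove that satisfiability remains decidable when the direction changes arbitrarily often, and even when both directions are used together during arbitrarily many periods of bounded duration. The number of events per time unit is unrestricted. The result covers all MSO-definable one-clock modalities and extends to infinite words under a fairness condition. The problem is $\mathbf F_{\omega^\omega}$-complete, like future-only MTL over finite words. The new fragments define languages that are not even projections of languages of the earlier logics.

## 1. Introduction

We use the pointwise semantics, with strict until $\mathsf U_I$ and since $\mathsf S_I$. A modality is *punctual* if $I=[d,d]$ with $d>0$. We write $\mathsf G\varphi$ for $\varphi\wedge\Box\varphi$.

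### Previous results

Satisfiability of $\mathrm{MTL}[\mathsf U,\mathsf S]$ is undecidable, even over finite words ([3]; see [10]). It is decidable without punctual modalities [2]. The future fragment $\mathrm{MTL}[\mathsf U]$ is decidable over finite words [15], where it is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$ [6, 15, 16]. It is undecidable over infinite words [14].

Madnani, Krishna and Pandya [12] proved decidability over finite words for **PMTL**, in which either the untils or the sinces may be punctual, but not both. The strongest extension I know is due to Krishna, Madnani, Nag and Pandya [10]. Building on non-adjacency [8], they prove decidability over finite words for **PA-1-TPTL**. This is one-variable TPTL with adjacent intervals allowed in only one direction, and it strictly contains PMTL.

Other decidable settings restrict the temporal structure or the time horizon. They include flat formulas [4], safety formulas (see [11]), existentially punctual formulas [7] and bounded time [13].

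### New results

We first state the result for plain MTL. For $\varphi\in\mathrm{MTL}[\mathsf U,\mathsf S]$, let $\gamma_\varphi$ be the disjunction of the left arguments of its punctual untils. Let $\delta_\varphi$ be the corresponding disjunction for its punctual sinces. A word has *$(\gamma,\delta)$-overlap at most $H$* if every block of consecutive events satisfying $\gamma\wedge\delta$ lasts at most $H$ time units.

**Theorem 1.** Given any $\varphi\in\mathrm{MTL}[\mathsf U,\mathsf S]$ and $H\in\mathbb N$, it is decidable whether $\varphi$ has a finite model with $(\gamma_\varphi,\delta_\varphi)$-overlap at most $H$. The same holds for infinite models in which $\neg\gamma_\varphi$ and $\neg\delta_\varphi$ each hold infinitely often.

The decidability theorem of [12] is the finite-word case in which one of the two disjunctions is empty.

For propositional formulas $\gamma,\delta$, let $\mathrm{MTL}(\gamma,\delta)$ be the fragment whose punctual modalities have the forms $(\alpha\wedge\gamma)\,\mathsf U_{=d}\,\beta$ and $(\alpha\wedge\delta)\,\mathsf S_{=d}\,\beta$. Negation, nesting and non-punctual modalities are unrestricted.

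**Corollary 2.** Satisfiability of $\mathrm{MTL}(\gamma,\delta)$ over all finite words is decidable if and only if $\gamma\wedge\delta$ is unsatisfiable.

PMTL corresponds to the pairs $(\top,\bot)$ and $(\bot,\top)$. Both statements follow from our main result, Theorem 3. It also gives decidable Boolean-closed logics extending the two halves of PA-1-TPTL (Theorem 4). Theorem 5 shows that the gain in expressiveness survives the simple and oversampled projections on which the reductions of [12] rest.

**Credit.** Flattening and oversampling are used as in [12]. Encoding unit intervals as the contents of a faulty channel [1, 5] follows [15]. Boundedly many channel cycles appear in [4], and rational relations in [11]. Keeping only the extreme non-punctual obligations is in the spirit of [2, 8]. The main new ingredient is Lemma 8, which handles unboundedly many changes of direction.

We use without proof Büchi's theorem, Higman's lemma, and the effective closure of rational relations under union and composition.

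## 2. The logic and the main theorem

A *timed word* is a nonempty finite or infinite sequence of events $(\sigma_i,\tau_i)$. Each $\sigma_i$ is a set of propositions, and $0\le\tau_1\le\tau_2\le\cdots$. The timestamps of an infinite word are unbounded. *Row $n$* is the interval $[n,n+1)$.

### One-clock formulas

We use a general format for modalities, similar to the logics of [8, 9]. A *modality* is a monadic second-order (MSO) formula $\theta(x,X_1,\dots,X_r)$ over the ordered set of events. It may also use *clock atoms*
$$\tau_y-\tau_x\sim d,\qquad d\in\mathbb Z,\quad {\sim}\in\{<,\le,>,\ge\}.$$
The variable $x$ is never quantified. Clock atoms and the variables $X_j$ occur only positively. Atoms with $<$ or $\le$ are *upper* atoms, and the others are *lower* atoms. A constant $d\ne0$ is **sharp** in $\theta$ if it occurs in both an upper and a lower atom.

*Formulas* are given by
$$\varphi::=p\mid\neg p\mid\theta(\varphi_1,\dots,\varphi_r).$$
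The last formula holds at event $i$ if $\theta$ holds with $x=i$ and with $X_j$ the set of events satisfying $\varphi_j$. A word is a model of $\varphi$ if its first event satisfies $\varphi$.

Conjunction and disjunction are modalities. Negation is obtained by dualising modalities. This exchanges upper and lower atoms, so it preserves sharp constants. Finiteness, infiniteness and strict monotonicity of a word are expressible without sharp constants, so any of them can be imposed below.

The MTL operators are modalities. The operator $\mathsf U_{=d}$ has sharp constant $d$, the operator $\mathsf S_{=d}$ has sharp constant $-d$, and non-punctual operators have none.

A freeze subformula of a 1-TPTL formula in negation normal form is also a modality, by the usual first-order translation. Its arguments are its literals and its maximal proper freeze subformulas. A sharp constant is then a nonzero value at which two of its intervals are adjacent.

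Call a formula **one-way** if all its sharp constants have the same sign. Thus all PMTL and PA-1-TPTL formulas are one-way.

For $d\in\mathbb Z\setminus\{0\}$, we single out the modality
$$\Box_{=d}(x,X):=\forall y\,(\tau_y-\tau_x<d\ \vee\ \tau_y-\tau_x>d\ \vee\ y\in X).$$
The main theorem places no restriction on its use.

### Certificates

A *certificate* for $\varphi$ on a word assigns a set $P_\psi$ of events to each occurrence $\psi$ of a subformula, so that:

- the first event belongs to $P_\varphi$;
- if $\psi$ is a literal, it holds throughout $P_\psi$;
- if $\psi=\theta(\psi_1,\dots,\psi_r)$ and $i\in P_\psi$, then $\theta(i,P_{\psi_1},\dots,P_{\psi_r})$ holds.

By positivity and induction, every $\psi$ holds throughout $P_\psi$. Conversely, on a model the truth sets form a certificate. So a word has a certificate exactly when it is a model.

Suppose that $i\in P_{\theta(\dots)}$, that $d$ is sharp in $\theta$, and that $\theta$ is not $\Box_{=d}$. The open interval between $\tau_i$ and $\tau_i+d$ is then a **link**. It is *forward* if $d>0$ and *backward* if $d<0$. Links of each direction are counted as intervals, without multiplicity.

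Let $K\ge1$. A real instant is **$K$-forward** if it lies in at most $K$ backward links. It is **$K$-backward** if it lies in at most $K$ forward links. A certificate is **$K$-calm** if:

- **(C1)** every interval $[n,n+K)$ with $n\in\mathbb N$ contains a $K$-forward or a $K$-backward instant;
- **(C2)** there are arbitrarily late instants of each of these two kinds.

Condition (C2) always holds on finite words.

**Theorem 3 (main theorem).** Given a formula $\varphi$ and $K\ge1$, it is decidable whether $\varphi$ has a $K$-calm certificate on some timed word. The problem is $\mathbf F_{\omega^\omega}$-complete.

Every certificate of a one-way formula on a finite word is $1$-calm. Theorem 3 therefore contains the decidability theorems of [10, 12]. Its lower bound follows in the same way from that for $\mathrm{MTL}[\mathsf U]$. Sections 3–5 prove the upper bound.

A *checkpoint set* is a set of instants, each $K$-forward or $K$-backward, that has at most one point per row, meets every interval in (C1), and contains infinitely many instants of each kind. Calmness is equivalent to the existence of such a set. To construct one, use (C2) to choose instants of alternating kinds in distinct rows. Then add an instant of either kind from every remaining row that has one.

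### Switching logics

Let $\gamma$ be a formula without sharp constants. The logic $\mathrm{SW}(\gamma)$ allows every modality $\theta$, with the following guard conjoined to $\theta$ for each of its sharp constants $d$:

- if $d>0$, all events with time in $(\tau_x,\tau_x+d)$ satisfy $\gamma$;
- if $d<0$, all events with time in $(\tau_x+d,\tau_x)$ satisfy $\neg\gamma$.

Here $\gamma$ and $\neg\gamma$ are supplied as additional arguments.

**Theorem 4.** Up to equivalence, $\mathrm{SW}(\gamma)$ is closed under Boolean operations, and every one-way formula belongs to $\mathrm{SW}(\top)$ or $\mathrm{SW}(\bot)$. Satisfiability of $\mathrm{SW}(\gamma)$ is decidable over all finite words. It is also decidable over infinite words on which $\gamma$ changes truth value infinitely often.

Finally, let $\Sigma=\{a,a',b,b',m\}$ and
$$\varphi_0=\mathsf G(a\to m\,\mathsf U_{=1}\,a')\ \wedge\ \mathsf G(b'\to(\neg m)\,\mathsf S_{=1}\,b).$$
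Up to equivalence, $\varphi_0$ belongs to both $\mathrm{MTL}(m,\neg m)$ and $\mathrm{SW}(m)$. The *projection* of a word erases all propositions outside $\Sigma$ and deletes the events left empty. This covers both kinds of projection in [12].

**Theorem 5.** There are finite, strictly monotonic models $w_1,w_2,\dots$ of $\varphi_0$, with nonempty labels, that have the following property. If a one-way formula $\psi$ has finite models projecting to infinitely many of the $w_n$, then $\psi$ has a finite model whose projection violates $\varphi_0$.

In particular, the finite-word language of $\varphi_0$ is not a finite union of projections of PA-1-TPTL languages.

## 3. Paths in monotone rational relations

Fix a finite alphabet $A$, disjoint subsets $F,B\subseteq A$, and $k\ge1$. Write $u\preceq v$ if $v$ can be obtained from $u$ by inserting letters of $F$ and deleting letters of $B$. This is a preorder and a rational relation.

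Let $W_F$ be the set of words with at most $k$ occurrences of letters outside $F$. Define $W_B$ likewise, and put $W=W_F\cup W_B$.

For $u\in W_F$, let $\hat u$ be $u$ followed by enough copies of a new letter $\#$ to have exactly $k$ letters outside $F$. When working in $W_B$, pad in the same way with respect to $B$. Write $\sqsubseteq$ for the scattered-subword order.

**Lemma 6.** In $W_F$, $\hat u\sqsubseteq\hat v$ implies $u\preceq v$. In $W_B$, $\hat u\sqsubseteq\hat v$ implies $v\preceq u$.

*Proof.* In the first case, an embedding must use all $k$ letters of $\hat v$ outside $F$. So $v$ is $u$ with letters of $F$ inserted. In the second case, $u$ is $v$ with letters of $B$ deleted, for the same reason. ∎

Let $R\subseteq A^*\times A^*$ be rational and *monotone*, meaning that $u\preceq u'\mathrel R v'\preceq v$ implies $u\mathrel R v$. Present $R$ by a transducer with $N$ states in which every transition either reads one letter or writes one letter. Put
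$$g(z)=(z+k+1)N.$$

**Lemma 7.** Suppose $u\mathrel R v$.

1. If $v\in W_F$, there is $v'\in W_F$ with $u\mathrel R v'\preceq v$ and $|v'|\le g(|u|)$.
2. If $u\in W_B$, there is $u'\in W_B$ with $u\preceq u'\mathrel R v$ and $|u'|\le g(|v|)$.
3. If $u\in W_B$ and $v\in W_F$, there are $u'\in W_B$ and $v'\in W_F$ with $u\preceq u'\mathrel R v'\preceq v$ and $|u'|+|v'|\le g(k)$.

*Proof.* Take an accepting transducer path for $(u,v)$ and mark $j$ of its transitions. Remove cycles from each unmarked stretch. The resulting accepting path keeps all marked transitions and has fewer than $(j+1)N$ transitions.

For (1), mark all reads and all writes of letters outside $F$. For (2), mark all writes and all reads of letters outside $B$. For (3), mark the reads outside $B$ and the writes outside $F$.

In each case, only letters of $B$ are deleted from $u$ and only letters of $F$ are deleted from $v$. The numbers of marks are at most $|u|+k$, $|v|+k$ and $2k$, respectively. ∎

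A *$W$-path* from $u$ to $v$ is a sequence $u=u_0\mathrel R u_1\mathrel R\cdots\mathrel R u_n=v$ with $n\ge1$ and $u_1,\dots,u_{n-1}\in W$.

**Lemma 8.** Given $A,F,B,k,u,v$ and a transducer for a monotone $R$, the existence of a $W$-path from $u$ to $v$ is decidable in $\mathbf F_{\omega^\omega}$.

*Proof.* Suppose a path exists. Choose one with $n$ minimal and, subject to this, with $\sum_i|u_i|$ minimal. We bound its size.

First,
$$u_i\not\preceq u_j\qquad(0<i<j<n),\tag{1}$$
since otherwise $u_i\mathrel R u_{j+1}$ would give a shorter path. In particular, the inner words are distinct.

Colour an inner index $i$ with $F$ if $u_i\in W_F$, and with $B$ otherwise. By monotonicity, substituting the words of Lemma 7 into the path gives another $W$-path. Minimality therefore yields:

- if $i$ has colour $F$, then $|u_i|\le g(|u_{i-1}|)$;
- if $i$ has colour $B$, then $|u_i|\le g(|u_{i+1}|)$;
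- if $i$ has colour $B$ and $i+1$ has colour $F$, then $|u_i|+|u_{i+1}|\le g(k)$.

Put $C=g(\max(k,|u|,|v|))$ and split the inner indices into maximal blocks of one colour. An $F$-block starts at index $1$ or just after a $B$-block, so its first word has length at most $C$. A $B$-block ends at index $n-1$ or just before an $F$-block, so its last word has length at most $C$. The inner words are distinct, so there are at most $(|A|+1)^C$ blocks.

List an $F$-block from left to right, or a $B$-block from right to left, as $x_0,x_1,\dots$. Then $|x_j|\le g^j(C)$. By (1) and Lemma 6, the sequence $\hat x_0,\hat x_1,\dots$ is *bad*: no term is a subword of a later term.

Consider the tree of all bad sequences over $A\cup\{\#\}$ whose $j$th term has length at most $g^j(C)+k$. It is finitely branching, and by Higman's lemma it has no infinite branch. So it is finite, and its height $\ell$ is computable. Our path has at most $\ell(|A|+1)^C$ inner words, each of length at most $g^\ell(C)$. Exhaustive search decides the problem.

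For the complexity, we use the length function theorem for Higman's lemma [17] in the following form (see [16]). For each fixed increasing primitive recursive $h$, there is a primitive recursive $\pi$ with this property: a bad sequence over $p$ letters whose $j$th term has length below $h^j(z)$ has at most $F_{\omega^\omega}(\pi(p+z))$ terms.

With $h(z)=z^2+1$, induction gives $g^j(C)+k<h^j(C+k+1)$, so the theorem bounds $\ell$. The search takes time elementary in $\ell$ and the input size. Hence the problem lies in $\mathbf F_{\omega^\omega}$. ∎

## 4. Link systems

A *link system* consists of:

- a finite set $V$ of names, including $\mathit{tick}$;
- a Büchi automaton for a language $L\subseteq(2^V)^\omega$;
- a finite set $E$ of constraints $e=(S_e,T_e,d_e)$, with $S_e,T_e\in V$ and $d_e\in\{1,-1\}$.

A *solution* consists of a set $\Theta$ with $\mathbb N\subseteq\Theta\subseteq\mathbb R_{\ge0}$ and finitely many points per row, together with a subset of $\Theta$ for each name. Its *word* lists, for each $t\in\Theta$ in increasing order, the names whose sets contain $t$. We require that this word belongs to $L$, that $\mathit{tick}=\mathbb N$, and that
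$$S_e+d_e\subseteq T_e\qquad(e\in E).$$
The links of a solution are the open intervals between $t$ and $t+d_e$, for $t\in S_e$. Their directions and $K$-calmness are defined as before.

**Proposition 9.** There is an $\mathbf F_{\omega^\omega}$ algorithm that, given a link system and $K$, accepts if there is a $K$-calm solution and rejects if there is no solution.

Without changing the solutions, we may restrict $L$ to words that start with a tick, contain infinitely many ticks, and respect the constraints at ticks. The last condition means that if a tick letter contains $S_e$, then the next tick letter (if $d_e=1$) or the previous one (if $d_e=-1$) exists and contains $T_e$. These conditions are $\omega$-regular. Let $Q$ be the state set of the resulting automaton and $q_0$ its initial state.

### A machine with two kinds of errors

Let $E^+$ and $E^-$ be the sets of constraints with $d_e=1$ and $d_e=-1$. A *message* is a nonempty subset of $E$. We identify the empty subset with the empty word. Let $F$ consist of the messages contained in $E^+$, and $B$ of those contained in $E^-$. The alphabet $A$ consists of all messages and states.

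A *configuration* is a word $uqv$, where $q\in Q$ and $u,v$ are words of messages. There are three kinds of moves.

**Step.** Let $q\xrightarrow{\lambda}q'$ be a transition with $\mathit{tick}\notin\lambda$. The move
$$u\,q\,\alpha v\longrightarrow u\beta\,q'\,v$$
has label $\lambda$, reads $\alpha\subseteq E$ and writes $\beta\subseteq E$. It is allowed if
$$\begin{aligned}
&S_e\in\lambda\Rightarrow e\in\beta\quad\text{and}\quad e\in\alpha\Rightarrow T_e\in\lambda&&(e\in E^+),\\
&S_e\in\lambda\Rightarrow e\in\alpha\quad\text{and}\quad e\in\beta\Rightarrow T_e\in\lambda&&(e\in E^-).
\end{aligned}\tag{2}$$

**Tick.** A transition $q\xrightarrow{\lambda}q'$ with $\mathit{tick}\in\lambda$ gives the move $uq\to q'u$, with label $\lambda$.

**Error.** Anywhere in the configuration, insert a message of $F$ or delete a message of $B$. This move has no label.

A run from $q_0$ is *accepting* if infinitely many labelled moves enter accepting states. Put $k=K+2$ and use the notation of Section 3.

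**Lemma 10.**

1. The label sequence of every accepting run is the word of a solution.
2. Every solution gives an error-free accepting run with one move per point of $\Theta$, labelled by the word of the solution. Let $\mathrm{cf}(s)$ be the configuration after the moves for the points $t<s$. If $s$ is $K$-forward, then $\mathrm{cf}(s)\in W_F$. If $s$ is $K$-backward, then $\mathrm{cf}(s)\in W_B$.

*Proof.* (1) The label sequence belongs to $L$. Number the ticks from $0$, and call the steps between ticks $n$ and $n+1$ *sweep $n$*.

A tick requires the part to the right of the state to be empty. Hence a message written in sweep $n$ is either deleted or read in sweep $n+1$. A message that is read was either inserted or written in the preceding sweep. Messages keep their order. So matching the writer of a message with its reader gives an order-preserving partial bijection between consecutive sweeps.

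Give tick $n$ the time $n$, and give sweep $0$ any increasing times in $(0,1)$. Inductively, give each matched step of sweep $n+1$ the time of its partner in sweep $n$, plus $1$. By density, this extends to a strictly increasing assignment of times in $(n+1,n+2)$ to the whole sweep.

The constraints hold at ticks by our restriction on $L$. Consider a step at a time $t\in S_e$.

- If $e\in E^+$, the step writes a message containing $e$. This message is not in $B$, so it is not deleted. It is read at $t+1$, and (2) gives $t+1\in T_e$.
- If $e\in E^-$, the step reads a message containing $e$. This message is not in $F$, so it was not inserted. It was written at $t-1$, and (2) gives $t-1\in T_e$.

(2) For non-integer $t$, put
$$\mu(t)=\{e\in E^+:t\in S_e\}\cup\{e\in E^-:t+1\in S_e\}.$$
If $\mu(t)\ne\emptyset$, then both $t$ and $t+1$ belong to $\Theta$. Follow an accepting run of the Büchi automaton. At each non-integer $t\in\Theta$, read $\mu(t-1)$ and write $\mu(t)$. The constraints imply (2), so this is a run of the machine.

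The messages in $\mathrm{cf}(s)$ are the nonempty $\mu(t)$ with $s-1\le t<s$. If such a message is outside $F$, then $(t,t+1)$ is a backward link. This link contains $s$ unless $t=s-1$. So at a $K$-forward instant there are at most $K+2$ letters outside $F$, counting the state. The other case is symmetric. ∎

### Proof of Proposition 9

Let $R_0$ relate two configurations if an error-free sequence of moves with at most $K+1$ ticks leads from the first to the second.

This relation is rational. A sequence of steps transforms $uqxv$ into $uyq'v$. A transducer can copy $u$, read $q$, simulate the steps reading $x$ and writing $y$, write $q'$, and copy $v$. For a tick, a transducer guesses and writes $q'$, copies $u$, and then reads and checks $q$. The relation $R_0$ is a finite union of compositions of these two relations.

Let $R$ be the composition of $\preceq$, $R_0$ and $\preceq$. It is rational and monotone, and each of its pairs is realised by a sequence of moves. Let $g$ be the associated function from Section 3.

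The algorithm accepts if there are configurations $x,y$ with $|x|+|y|\le g(k)$ such that:

- **(i)** there is a $W$-path from $q_0$ to $x$;
- **(ii)** $x\mathrel R y$;
- **(iii)** there is a $W$-path from $y$ to $x$ whose $R$-steps can be realised so that some labelled move enters an accepting state.

Condition (ii) is decidable, and Lemma 8 decides (i). For (iii), add to the state a bit that is set permanently when a labelled move enters an accepting state. Construct $R$ for this machine in the same way. Then apply Lemma 8 from $y$ with bit $0$ to $x$ with bit $1$. The class $\mathbf F_{\omega^\omega}$ is closed under primitive recursive Turing reductions [16], so the algorithm has the stated complexity.

If the algorithm accepts, follow (i) and then repeat (ii) and (iii) forever. This is an accepting run, so Lemma 10(1) gives a solution.

Conversely, take a $K$-calm solution with checkpoint set $s_1<s_2<\cdots$. Put $s_0=0$ and $u_i=\mathrm{cf}(s_i)$. Each interval $[s_i,s_{i+1})$ contains at most $K+1$ integers, so $u_i\mathrel R u_{i+1}$.

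By Lemma 10(2), every $u_i$ lies in $W$, and each of $W_F$ and $W_B$ is visited infinitely often. So infinitely many $i$ satisfy $u_i\in W_B$ and $u_{i+1}\in W_F$. For each of them, Lemma 7(3) gives
$$u_i\preceq x\mathrel R y\preceq u_{i+1},\qquad |x|+|y|\le g(k).$$
One pair $(x,y)$ occurs for infinitely many indices. Choose two of these, $i\ge1$ and $j\ge i+3$, such that the run enters an accepting state between $u_{i+1}$ and $u_j$. By monotonicity,
$$u_0,\dots,u_{i-1},x\qquad\text{and}\qquad y,u_{i+2},\dots,u_{j-1},x$$
witness (i) and (iii). So the algorithm accepts. ∎

## 5. From formulas to link systems

**Proposition 11.** From $\varphi$ and $K$ one can compute, primitive recursively, a link system $\mathcal S$ and a number $K'$ such that:

1. if $\mathcal S$ has a solution, then $\varphi$ has a $K$-calm certificate;
2. if $\varphi$ has a $K$-calm certificate, then $\mathcal S$ has a $K'$-calm solution.

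Theorem 3 follows by applying Proposition 9 to $(\mathcal S,K')$. The rest of this section proves Proposition 11.

### Conventions

Let $c\ge1$ bound the absolute values of the constants in $\varphi$. To avoid negative times, shift the word by $c$. Its events then lie in $[c,\infty)$, and (C1) concerns $n\ge c$.

We use *long constraints* $S+d\subseteq T$ with $0<|d|\le c$. Each abbreviates a chain of $|d|$ unit constraints through fresh names. The chain implies the long constraint. Conversely, if the long constraint holds and $\Theta$ contains the intermediate translates of $S$, those translates satisfy the chain. The resulting links are the unit pieces of the *long links* between $t$ and $t+d$, for $t\in S$.

Given a timed word and a set $\Theta$ containing its timestamps, the *trace* is the following $\omega$-word. For each $t\in\Theta$ in order, it has a *header* listing the names that hold at $t$, followed by one letter for each event at time $t$. An event letter records the event's propositions, its membership in the sets $P_\psi$, and the profiles introduced below.

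In MSO over the trace we can compare the times of two letters. By counting ticks, we can also say that their rows differ by a given constant.

We impose MSO conditions on traces. The language $L$ is obtained by erasing the event letters from the traces that satisfy them, so it is effectively $\omega$-regular. The basic conditions are:

- the trace starts with a tick header and has infinitely many tick headers;
- there is at least one event, and there is none in the first $c$ rows;
- the first event belongs to $P_\varphi$;
- each literal $\psi$ holds throughout $P_\psi$.

Three further groups of conditions and constraints follow.

### A. General modalities

Let $\psi=\theta(\psi_1,\dots,\psi_r)$, where $\theta$ is not of the form $\Box_{=d}$. Replace each clock atom $\tau_y-\tau_x\sim d$ by $y\in C_{\sim d}$, for a new set variable $C_{\sim d}$. Büchi's theorem gives a nondeterministic automaton for the resulting formula, with final states for finite words and a Büchi condition for infinite words.

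Run this automaton over the events, with $X_j=P_{\psi_j}$. Regard the comparisons "$\sim d$" that a transition's letter declares true as the *guard* of that transition. A path is *legal for $t$* if, at each event $j$ that it reads, $\tau_j-t$ satisfies the guard. Since clock atoms occur positively,
$$\theta(i,P_{\psi_1},\dots,P_{\psi_r})\iff\text{some accepting run with }x=i\text{ is legal for }\tau_i.\tag{3}$$

Let $e=(\psi,d,p,p')$, where $0<|d|\le c$ and $p,p'$ are states. Define $Y_e$ to be the set of reals $s\ge0$ for which some path from $p$ to $p'$ reads exactly the events in the row of $s$, marks none of them as $x$, and is legal for $s-d$.

A comparison $\tau_j-(s-d)\sim d'$ on such a path reads $\tau_j-s\sim d'-d$. Since $|\tau_j-s|<1$, its truth value is fixed when $d'\ne d$. When $d'=d$, it says $\tau_j\sim s$. This has three consequences.

- For $s\in\Theta$, membership in $Y_e$ is MSO-definable on the trace.
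- If $\theta$ has no lower atom with constant $d$, then $Y_e$ meets each row in a final segment.
- If $\theta$ has no upper atom with constant $d$, then $Y_e$ meets each row in an initial segment.

Let $i$ be an event in row $n$. Cut the run in (3) at the boundaries of rows $n-c,\dots,n+c$. Such a run exists if and only if there is a tuple of states $(p_{-c},\dots,p_{c+1})$, called a *profile*, with the following two properties.

- **(P1)** With $x=i$, there are three paths legal for $\tau_i$: one from an initial state to $p_{-c}$ over the rows below $n-c$; one from $p_0$ to $p_1$ over row $n$; and an accepting one from $p_{c+1}$ over the rows above $n+c$.
- **(P2)** For $0<|d|\le c$, we have $\tau_i+d\in Y_{(\psi,d,p_d,p_{d+1})}$.

Property (P1) is MSO-definable. On its three parts, $\tau_j-\tau_i$ is respectively below $-c$, in $(-1,1)$, and above $c$. In the middle part its sign is visible in the trace.

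Require each $i\in P_\psi$ to carry a profile satisfying (P1). For $e=(\psi,d,p,p')$, let $D_e$ be the set of times of those $i\in P_\psi$ whose profile has $(p_d,p_{d+1})=(p,p')$. Then (P2) holds for all these events exactly when $D_e+d\subseteq Y_e$ for all $e$.

Introduce names $S_e,T_e$ and the constraint $S_e+d\subseteq T_e$. Require $T_e=\Theta\cap Y_e$, and specify $S_e$ as follows.

- If $d$ is sharp in $\theta$, then $S_e=D_e$.
- If $\theta$ has no lower atom with constant $d$, then $S_e$ consists of the first point of $D_e$ in each row that meets $D_e$.
- Otherwise, $S_e$ consists of the last such point in each row.

These requirements are MSO-definable. By the segment properties, in all three cases
$$S_e+d\subseteq Y_e\iff D_e+d\subseteq Y_e.\tag{4}$$

### B. The modalities $\Box_{=d}$

Let $\psi=\Box_{=d}\chi$. Let $D$ be the set of times of events in $P_\psi$, and $D'$ the set of times of events outside $P_\chi$. The certificate condition is
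$$(D+d)\cap D'=\emptyset.\tag{5}$$
Introduce names $S,S'$, names for $\Theta\setminus D'$ and $\Theta\setminus D$, and the constraints
$$S+d\subseteq\Theta\setminus D',\qquad S'-d\subseteq\Theta\setminus D.$$
For each $n\ge c$, require at least one of the two options
$$D\cap[n,n+1)\subseteq S,\qquad D'\cap[n+d,n+d+1)\subseteq S'.\tag{6}$$
Together these conditions imply (5). Conversely, when (5) holds, either option may be chosen for each $n$. The two options create links of opposite directions.

### C. Calmness

Introduce names $Z$ and $Z_d$ for $0<|d|\le c$. Require each to have at most one point per row, and require $Z\subseteq[c,\infty)$. Add the constraints $Z+d\subseteq Z_d$.

In any solution, if $s\in Z$, then $s-d$ is the unique point of $Z_{-d}$ in row $\lfloor s\rfloor-d$. A link from $t$ with offset $d$ contains $s$ exactly when $t$ lies strictly between $s-d$ and $s$. Using these marked points, we can therefore say in MSO that $s$ is $K$-forward or $K$-backward for the sets $P_\psi$. Require $Z$ to be a checkpoint set.

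This completes the definition of $\mathcal S$.

### Proof of (1)

The word of a solution comes from a trace satisfying all the conditions. Give each event the time of its header. By (3), (4) and (5), the sets $P_\psi$ form a certificate on the resulting timed word. By part C, this certificate is $K$-calm. ∎

### Proof of (2)

Take a $K$-calm certificate with checkpoint set $Z$. Let $\Theta$ consist of $\mathbb N$ and all points $t+j$, where $t$ is a timestamp or a point of $Z$ and $j$ is an integer with $|j|\le c$. Choose profiles satisfying (P1) and (P2), and put $Z_d=Z+d$. This satisfies parts A and C.

To choose the options in part B, we first thin out $Z$. Choose an infinite subsequence of alternating kinds whose points are more than $c+1$ apart. Extend it to a maximal subset $Z'\subseteq Z$ with this separation. Assign to each point of $Z'$ one kind that it has, keeping the alternating kinds on the subsequence.

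By maximality, each point of $Z$ is within distance $c+1$ of $Z'$. For $n\in\mathbb N$, the set $Z$ meets $[n+c+1,n+c+1+K)$. Hence $Z'$ meets $[n,n+K+2c+2)$.

The links created by either option in (6) lie in the convex hull of rows $n$ and $n+d$. This hull contains at most one point of $Z'$. If that point exists and is assigned the forward kind, choose the option that creates forward links. Otherwise choose the other option. Put into $S$ and $S'$ only the points required by these choices, and interpret the chains by translates. We now have a solution.

Let $M$ be the number of long constraints. Let $s\in Z'$ be assigned the forward kind. We count the backward long links containing $s$.

- Those from sharp constants in part A are links of the certificate. There are at most $K$ of them.
- Part B contributes none.
- Every other long constraint has at most one source point per row, so it contributes at most $c+1$.

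Each long link has at most one unit piece containing $s$. So $s$ lies in at most $K+M(c+1)$ backward links of the solution. The same count applies to the forward links at a point assigned the backward kind. Thus the solution is $K'$-calm for
$$K'=K+(M+2)(c+1).$$
This proves Proposition 11 and Theorem 3. ∎

## 6. Decidable fragments

**Lemma 12.** Consider a certificate whose links have length at most $c$, where $c\ge1$. Suppose that:

- every event whose time lies in a forward link satisfies $\gamma$;
- every event whose time lies in a backward link satisfies $\delta$;
- the word has $(\gamma,\delta)$-overlap at most $H$;
- the word is finite, or $\neg\gamma$ and $\neg\delta$ each hold infinitely often.

Then the certificate is $K$-calm for $K=H+4c+1$.

*Proof.* The time of an event violating $\gamma$ lies in no forward link. The time of an event violating $\delta$ lies in no backward link. This gives (C2) for infinite words, and (C1) for every interval containing such an event.

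Suppose instead that all events in $[n,n+K)$ satisfy $\gamma\wedge\delta$. They span at most $H$ time units. The intervals $[n,n+2c]$ and $[n+K-2c,n+K)$ are at distance $H+1$, so one of them contains no event. Every link has length at most $c$ and has an endpoint at an event. So the midpoint of the empty interval lies in no link. ∎

**Proof of Theorem 1.** Put $\eta=\gamma_\varphi\wedge\delta_\varphi$. Let $\Phi$ be the conjunction of $\varphi$, the overlap condition
$$\mathsf G\neg(\eta\wedge(\eta\,\mathsf U_{(H,\infty)}\,\eta)),$$
and either finiteness or the stated condition on infinite words. Every punctual subformula of $\Phi$ is a subformula of $\varphi$.

Push negations down to the propositions. For negated punctual untils, use
$$\neg(\alpha\,\mathsf U_{=d}\,\beta)\equiv\Diamond_{[0,d)}\neg\alpha\ \vee\ \Box_{=d}\big(\neg\beta\vee(\top\,\mathsf S_{[0,0]}\,\neg\alpha)\big).$$
This equivalence holds because the events between $i$ and a candidate witness $j$ fall into two groups: those after $i$ with time below $\tau_i+d$, and those before $j$ with time $\tau_j$. For negated punctual sinces, use the mirror image.

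Links now arise only from unnegated punctual untils and sinces. Every event whose time lies in such a link satisfies the corresponding left argument. By Lemma 12, every certificate of $\Phi$ is $K$-calm for a computable $K$. So Theorem 3 decides whether $\Phi$ is satisfiable. ∎

**Proof of Corollary 2.** If $\gamma\wedge\delta$ is unsatisfiable, then so is $\gamma_\varphi\wedge\delta_\varphi$ for every $\varphi$ in the fragment. The overlap condition in Theorem 1 is then vacuous.

Otherwise, take any $\mathrm{MTL}[\mathsf U,\mathsf S]$ formula, renamed to avoid the propositions of $\gamma$ and $\delta$. Add $\gamma$ or $\delta$, as appropriate, to the left arguments of its punctual modalities, and conjoin $\mathsf G(\gamma\wedge\delta)$. The result is an equisatisfiable formula of the fragment. So the fragment is undecidable. ∎

**Proof of Theorem 4.** The guards can be written with positive constants only in lower atoms and negative constants only in upper atoms. So they have no sharp constants of their own, and they add none to $\theta$.

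The negation of a guarded modality says that either the guard fails, or the guard and the dual modality hold. The dual has the same sharp constants, and hence the same guard. Closure under negation follows by induction. Conjunction and disjunction need no guards.

For a one-way formula, the guards are trivially true with $\gamma=\top$ or with $\gamma=\bot$.

Finally, Lemma 12 applies with $\delta=\neg\gamma$ and $H=0$ to every certificate on the stated classes of words. These classes are definable without sharp constants, so Theorem 3 gives decidability. ∎

## 7. Separation from one-way logics

**Proof of Theorem 5.** Let $w_n$ have events at the times $r+j/n$, for $r\in\{0,1,2,3\}$ and $0\le j<n$. Label the events in the four rows by
$$\{a,m\},\qquad\{a',m\},\qquad\{b\},\qquad\{b'\},$$
respectively. Then $w_n\models\varphi_0$.

Write $\#p$ for the number of distinct times at which $p$ holds. Projection preserves these numbers for $p\in\Sigma$. Every finite model of $\varphi_0$ satisfies
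$$\#a\le\#a'\qquad\text{and}\qquad\#b'\le\#b.\tag{7}$$

Let $\psi$ be as in the theorem, and conjoin finiteness to it. Build the system of Proposition 11 with $K=1$. Add four names recording the times at which $a,a',b,b'$ hold. Use the machine of Section 4 with $k=K'+2$.

*Case 1: the sharp constants of $\psi$ are positive.* For each of the infinitely many available $n$, take a certificate on a model projecting to $w_n$. It has no backward links. Construct a solution as in Proposition 11(2), but always choose the forward option in (6). The count in that proof shows that every instant is $K'$-forward.

By Lemma 10(2), the configuration $u_n=\mathrm{cf}(c+3)$ of the associated run lies in $W_F$. Higman's lemma and Lemma 6 give $n<n'$ with $u_n\preceq u_{n'}$.

Follow the run for $n$ up to $u_n$, move to $u_{n'}$ by errors, and continue with the run for $n'$. This run is accepting. Exactly $n$ of its labels contain $b$, and exactly $n'$ contain $b'$. By Lemma 10(1) and the proof of Proposition 11(1), $\psi$ has a finite model with $\#b=n<n'=\#b'$. Its projection violates (7).

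*Case 2: the sharp constants of $\psi$ are negative.* Always choose the backward option in (6), and put $u_n=\mathrm{cf}(c+1)\in W_B$. Higman's lemma and Lemma 6 now give $n<n'$ with $u_{n'}\preceq u_n$. Join the prefix of the run for $n'$ to the suffix of the run for $n$. This yields a finite model with $\#a=n'>n=\#a'$, whose projection again violates (7). ∎

## 8. Limits of the hypotheses

**The constant $K$ cannot grow with time.** Let $h:\mathbb N\to\mathbb N_{\ge1}$ be nondecreasing and unbounded. Suppose we replace the interval length in (C1) by $h(n)$, or the permitted number of links at $s$ by $h(\lfloor s\rfloor)$.

A certificate on a finite word has finitely many links. Translate the word so that they all lie after an integer $T$, where $h(T)$ exceeds both their number and the length of an interval starting at $T$ that contains them. The modified condition then holds. The problem therefore includes finite satisfiability of full $\mathrm{MTL}[\mathsf U,\mathsf S]$. It is undecidable however slowly $h$ grows.

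**Condition (C2) cannot be dropped.** Every certificate of an $\mathrm{MTL}[\mathsf U]$ formula satisfies (C1) with $K=1$, and this logic is undecidable over infinite words [14].
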